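\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Poissonian Pair Correlation and Low Discrepancy from Coprime Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We list the fractions in $(0,1)$ with prime-power denominators in an
explicit order, and show that the resulting sequence has Poissonian pair
correlation (PPC) and star discrepancy $D_N^*\le(2\log_2N)/N$ for all
$N\ge2$. This gives a short proof, with a smaller constant, of a theorem of
Tan, Zhang and Zhou; the existence of a low-discrepancy PPC sequence was
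also proved by Porath. No probabilistic estimate is needed. Close pairs are
counted exactly by the Chinese remainder theorem, and the only other
arithmetic input is the divergence of $\sum 1/p$. We also recover the
results of Tan, Zhang and Zhou on prescribed discrepancy rates.
\end{abstract}

\maketitle

\section{Introduction}

Discrepancy is the quantitative side of Weyl's theory of uniform
distribution \cite{Weyl}. Given a sequence $x=(x_n)_{n\ge1}$ in $[0,1)$,
its counting function and star discrepancy are
\[
A_N^x(t)=\sharp\{1\le n\le N:x_n<t\},
\qquad
D_N^*(x)=\sup_{0\le t\le1}\left|\frac{A_N^x(t)}{N}-t\right|.
\]
Uniform distribution amounts to $D_N^*\to0$. By a theorem of Schmidt
\cite{Schmidt}, no sequence has $D_N^*=o((\log N)/N)$, and one speaks of
low discrepancy when $D_N^*=O((\log N)/N)$. The standard examples are the
van der Corput sequence and $(n\alpha\bmod1)$ with $\alpha$ badly
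approximable; see \cite[Chapter~2]{KN}.

Pair correlation tests a sequence on the scale of its mean spacing. With
$\norm{\cdot}$ the distance to the nearest integer, let
\[
R_N^x(s)=\frac1N\,\sharp\left\{1\le m\ne n\le N:
\norm{x_m-x_n}\le\frac sN\right\}.
\]
If $R_N^x(s)\to2s$ for each $s>0$, then $x$ is said to have Poissonian pair
correlation (PPC). Explicit examples modulo one include $\sqrt n$ along the
non-squares \cite{EMV}, and $\alpha n+\beta\log n$ for non-Liouville
irrational $\alpha$ and $\beta\ne0$ \cite{Yesha}. Every PPC sequence is
uniformly distributed \cite{ALP,GL}, but the two standard low-discrepancy
examples above fail to have PPC \cite{LS}.

Porath \cite{Porath}, answering a question of Hauke-Treuer, showed that a
low-discrepancy sequence can have PPC. That construction perturbs the van
der Corput sequence at random and uses later terms to restore the displaced
points. Independently, Tan, Zhang and Zhou \cite[Theorem~1.1]{TZZ} obtained
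a deterministic PPC sequence with $ND_N^*\le\frac52\log_2N$ for all
$N\ge2$. They fill dyadic cells with random points, prove PPC almost surely
by conditional concentration estimates, and then select a realization by
the method of conditional expectations.

We prove their theorem by writing a sequence down. Let $p_1<p_2<\cdots$ be
the primes, and put
\[
\mathcal Q=\{p_j^{\,e}:e\ge j\ge1\}=\{2,4,8,9,16,27,32,64,81,125,\ldots\},
\qquad
G_q=\left\{\frac1q,\frac2q,\ldots,\frac{q-1}q\right\}.
\]
Go through $q\in\mathcal Q$ in increasing order, and append the points of
the grid $G_q$ that have not yet appeared. Order these new points
recursively: list first the smallest, third smallest, fifth smallest,
\dots\ of them, then the others, and order each of the two halves by the
same rule. The result is
\begin{equation}\label{eq:y}
y=\left(\frac12;\ \ \frac14,\frac34;\ \ \frac18,\frac58,\frac38,\frac78;\ \
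\frac19,\frac59,\frac39,\frac79,\frac29,\frac69,\frac49,\frac89;\ \
\frac1{16},\frac9{16},\ldots\right).
\end{equation}

The symbols $O$, $o$, $\ll$, $\asymp$ and $\sim$ have their usual meanings,
and a subscript shows a parameter on which an implied constant may depend.
Our results are the following.

\begin{theorem}\label{thm:main}
The sequence $y$ has PPC, and
\begin{equation}\label{eq:main}
ND_N^*(y)\le2\log_2N\qquad(N\ge2).
\end{equation}
If coin tosses decide which half is listed first at each step, then every
realization of the resulting random sequence has both properties. In
particular, so does the realization selected by a deterministic
conditional-expectation rule.
\end{theorem}

\begin{theorem}\label{thm:rates}
Let $H_0=0$, $H_N-H_{N-1}\in\{0,1\}$ for $N\ge1$, and $H_N=o(N)$. Then
there is a PPC sequence $x$ such that
\[
\left|ND_N^*(x)-\frac{H_N}2\right|\le4\log_2N\qquad(N\ge2).
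\]
\end{theorem}

Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{TZZ}. The other three
theorems of that paper are contained in the next corollary.

\begin{corollary}
\textup{(i)} Some PPC sequence has $D_N^*\asymp(\log N)/N$ for all large
$N$.

\textup{(ii)} Let $L>0$, $h_0=0$, $0\le h_N-h_{N-1}\le L$ and $h_N=o(N)$.
Then some PPC sequence has $ND_N^*=h_N/(2L)+O(\log N)$.
\end{corollary}

\begin{proof}
For (i), use Theorem~\ref{thm:rates} with
$H_N=\lfloor15\log(1+N/15)\rfloor$, noting that $15/2>4/\log2$. For (ii),
use it with $H_N=\lfloor h_N/L\rfloor$.
\end{proof}

The proof of Theorem~\ref{thm:main} rests on one observation. Each time a
grid is completed, the $N$ points listed so far form a disjoint union of
$O(\log N)$ grids with pairwise coprime denominators, each of size $o(N)$.
A grid contributes at most $1$ to $ND_N^*$. A single grid is too sparse to
contain a close pair, and the Chinese remainder theorem counts the close
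pairs between two different grids. Early points never need to be corrected,
because every grid is absorbed by a finer one.

Several ingredients have precedents. It is a familiar principle of spectral
statistics that superposing many unrelated rigid configurations produces
Poissonian behaviour \cite{RP}. The closest arithmetic result known to us
is that of Xiong and Zaharescu \cite{XZ}, who proved that the rationals
with prime denominators have Poissonian pair correlation. Our use of high
powers of few primes serves to keep the number of grids logarithmic. The
ordering rule is van der Corput's digit reversal, applied to ranks. The
plan of building nested sets and then ordering each increment along a
binary tree is taken from \cite{TZZ}, as is the idea of prescribing the
discrepancy by inserting points in $[0,1/2)$.

Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and
Theorem~\ref{thm:rates} in Section~\ref{sec:rates}.
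Section~\ref{sec:constant} comments on the constant in \eqref{eq:main}.

\section{An explicit low-discrepancy PPC sequence}\label{sec:main}

\subsection{Nested unions of grids}

For an integer $T\ge1$, put
\[
P_T=\bigcup_{q\in\mathcal Q,\ q\le T}G_q,
\qquad
N_T=\sharp P_T,
\qquad
K=K_T=\sharp\{j:p_j^{\,j}\le T\}.
\]
Then $K\le\log_2T$, and $K\to\infty$ as $T\to\infty$. For $1\le j\le K$,
let $q_j=q_j(T)$ be the largest power of $p_j$ not exceeding $T$. Grids
belonging to the same prime are nested, and grids belonging to different
primes are disjoint. Hence
\begin{equation}\label{eq:union}
P_T=G_{q_1}\sqcup\cdots\sqcup G_{q_K},
\qquad
N_T=q_1+\cdots+q_K-K.
\end{equation}
We call $P_T\setminus P_{T-1}$ the $T$-th \emph{block}. It is a subset of
$G_T$, so it has fewer than $T$ points. It is empty unless
$T\in\mathcal Q$.

\begin{lemma}\label{lem:growth}
As $T\to\infty$, we have $T=o(N_T)$ and $N_{T-1}\sim N_T$.
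\end{lemma}

\begin{proof}
Since $q_j>T/p_j$, Euler's theorem that $\sum_p1/p=\infty$
\cite[Theorem~19]{HW} gives
\[
\frac{N_T}{T}\ge\sum_{j\le K}\frac1{p_j}-\frac KT\to\infty.
\]
The second assertion follows because $0\le N_T-N_{T-1}<T$.
\end{proof}

\subsection{Ordering the blocks}

We define the \emph{halving orders} of a finite set
$S=\{s_1<\cdots<s_M\}$ recursively. For $M=1$, take the only order. For
$M\ge2$, split $S$ into $S'=\{s_1,s_3,\ldots\}$ and
$S''=\{s_2,s_4,\ldots\}$, and list one of these sets and then the other,
each in a halving order.

In the rest of this section, $y$ is any sequence that lists the nonempty
blocks in turn, each in a halving order. Always putting $S'$ first gives
the sequence \eqref{eq:y}.

\begin{lemma}\label{lem:halving}
Let $d\ge0$ be an integer, and let $z_1,\ldots,z_M$ be a halving order of a
set $S$ with $M\le2^d$ elements. Fix $t$, and put
$a(m)=\sharp\{1\le n\le m:z_n<t\}$. Then
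\[
\left|a(m)-\frac mM\,a(M)\right|\le\frac d2\qquad(0\le m\le M).
\]
\end{lemma}

\begin{proof}
We use induction on $d$. The left side vanishes if $M=1$, so let $M\ge2$,
and put $r=a(M)$. The set $S'$ has $\lceil M/2\rceil$ elements, of which
$\lceil r/2\rceil$ are less than $t$. The number
\[
\delta=\left\lceil\frac r2\right\rceil-\frac rM\left\lceil\frac M2\right\rceil
=\left(\left\lceil\frac r2\right\rceil-\frac r2\right)
-\frac rM\left(\left\lceil\frac M2\right\rceil-\frac M2\right)
\]
is a difference of two numbers in $[0,1/2]$, so $|\delta|\le1/2$. The
corresponding number for $S''$ is $-\delta$. Thus, if the half listed first
has $M'$ elements, then $|a(M')-M'r/M|\le1/2$.

Let $\ell$ be the piecewise linear function interpolating $a$ at $0$, $M'$
and $M$. The last inequality gives $|\ell(m)-mr/M|\le1/2$ for all $m$. Each
half has at most $2^{d-1}$ elements, so the induction hypothesis gives
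$|a(m)-\ell(m)|\le(d-1)/2$. Adding the two bounds proves the lemma.
\end{proof}

\subsection{Discrepancy}

Write $\Delta_N(t)=A_N^y(t)-Nt$ for $N\ge0$ and $0\le t\le1$.

\begin{proposition}\label{prop:disc}
We have $ND_N^*(y)\le2\log_2N$ for all $N\ge2$.
\end{proposition}

\begin{proof}
For $0<t\le1$, the grid $G_q$ has $\lceil qt\rceil-1$ points in $[0,t)$,
and this differs from $(q-1)t$ by at most $1$. So \eqref{eq:union} gives
$|\Delta_{N_T}(t)|\le K_T$ for all $T$ and $t$.

Given $N\ge2$, choose $T$ with $N_{T-1}<N\le N_T$. Since $N_3=1$, we have
$T\ge4$, so $2^k<T\le2^{k+1}$ for some integer $k\ge1$. Write
$N=(1-\theta)N_{T-1}+\theta N_T$ with $0<\theta\le1$.
Lemma~\ref{lem:halving}, applied to the $T$-th block with $d=k+1$, says
that
\[
\bigl|\Delta_N(t)-(1-\theta)\Delta_{N_{T-1}}(t)-\theta\Delta_{N_T}(t)\bigr|
\le\frac{k+1}2.
\]
As $K_{T-1}\le K_T$, it follows that
\begin{equation}\label{eq:disc}
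ND_N^*(y)\le K_T+\frac{k+1}2.
\end{equation}
Here $K_T\le k$, because $p_{k+1}^{\,k+1}>2^{k+1}\ge T$. So the right side
is at most $2k$. Finally, $G_{2^k}\subseteq P_{T-1}$ gives
$N\ge N_{T-1}+1\ge2^k$.
\end{proof}

\subsection{Poissonian pair correlation}

Let $C_T(\varepsilon)$ be the number of ordered pairs $(z,z')$ of distinct
points of $P_T$ with $\norm{z-z'}\le\varepsilon$.

\begin{lemma}\label{lem:pairs}
For $T\ge2$ and $0<\varepsilon<1/T$,
\[
C_T(\varepsilon)=2\sum_{1\le i\ne j\le K}\lfloor\varepsilon q_iq_j\rfloor
=2\varepsilon N_T^2+O\bigl(\varepsilon TN_T+(\log T)^2\bigr).
\]
\end{lemma}

\begin{proof}
Distinct points of $G_{q_i}\cup\{0\}$ are at distance at least
$1/T>\varepsilon$. In particular, no pair within one grid is counted.

Let $i\ne j$. By the Chinese remainder theorem, the differences
\[
\frac a{q_i}-\frac b{q_j}=\frac{aq_j-bq_i}{q_iq_j}
\qquad(0\le a<q_i,\ 0\le b<q_j)
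\]
run exactly once through the multiples of $1/(q_iq_j)$ modulo one. As
$\varepsilon<1/2$, exactly $2\lfloor\varepsilon q_iq_j\rfloor+1$ of them
lie within $\varepsilon$ of an integer. One of these has $a=b=0$. By the
first sentence of the proof, all the others have $a\ne0$ and $b\ne0$. Thus
$G_{q_i}\times G_{q_j}$ contributes $2\lfloor\varepsilon q_iq_j\rfloor$
pairs, which proves the first equality.

Removing the floors costs at most $2K^2\ll(\log T)^2$. Since $q_j\le T$ and
$K\le\min\{T,N_T\}$,
\[
\sum_{i\ne j}q_iq_j=(N_T+K)^2-\sum_jq_j^2=N_T^2+O(TN_T).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:ppc}
The sequence $y$ has PPC.
\end{proposition}

\begin{proof}
Fix $s>0$, and let $N_{T-1}<N\le N_T$. The terms of $y$ are distinct, and
$P_{T-1}\subseteq\{y_1,\ldots,y_N\}\subseteq P_T$. Hence
\[
C_{T-1}(s/N)\le NR_N^y(s)\le C_T(s/N).
\]
As $N\to\infty$, Lemma~\ref{lem:growth} gives $N_{T-1}\sim N\sim N_T$ and
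$T=o(N)$. In particular, $s/N<1/T$ for large $N$. By
Lemma~\ref{lem:pairs}, both outer terms are then $2sN+o(N)$.
\end{proof}

\subsection{Random orders and deterministic selection}

Propositions~\ref{prop:disc} and~\ref{prop:ppc} prove the first assertion
of Theorem~\ref{thm:main}. The others need no further estimate. The sets
that get split while ordering the blocks do not depend on which halves are
listed first. Number them $S_1,S_2,\ldots$, take independent fair bits
$\xi_1,\xi_2,\ldots$, and list $S_i'$ before $S_i''$ exactly when
$\xi_i=0$. This defines a random sequence $Y$, each term of which depends
on finitely many bits. The two propositions apply to every realization
of~$Y$.

Now take any bounded measurable function $\Phi$ of the bits, for instance
$\Phi=\sum_N2^{-N}D_N^*(Y)$. Fix the bits one at a time, giving each the
value that makes the conditional expectation of $\Phi$ smaller, and the
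value $0$ in a tie. This deterministic rule selects a realization of $Y$,
which therefore has PPC and satisfies \eqref{eq:main}. For
$\Phi=\sum_i2^{-i}\xi_i$ it selects the sequence \eqref{eq:y}. In contrast
to \cite{TZZ}, there is no exceptional set for the rule to avoid.
Theorem~\ref{thm:main} is proved.\qed

\section{Prescribed discrepancy by inserting a scaled copy}
\label{sec:rates}

We deduce Theorem~\ref{thm:rates} from Theorem~\ref{thm:main}. The
construction is that of \cite[Section~4]{TZZ}, with the points $y_n/2$ in
place of independent random points.

\subsection{Construction and discrepancy}

Let $y$ be the sequence \eqref{eq:y}, and define
\[
x_N=
\begin{cases}
y_{H_N}/2,&H_N>H_{N-1},\\
y_{N-H_N},&H_N=H_{N-1}.
\end{cases}
\]
Write $H=H_N$ and $M=N-H$. Up to order, $x_1,\ldots,x_N$ are the original
terms $y_1,\ldots,y_M$ and the inserted terms $y_1/2,\ldots,y_H/2$.
Therefore
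\[
A_N^x(t)-Nt=\Delta_M(t)+\Delta_H(\min\{2t,1\})+H\min\{t,1-t\}.
\]
For $N\ge2$, each of the first two terms is at most $2\log_2N$ in absolute
value. This follows from \eqref{eq:main}, or is trivial if the index is $0$
or $1$. The last term is nonnegative with maximum $H/2$. This proves the
discrepancy estimate in Theorem~\ref{thm:rates}.

\subsection{Poissonian pair correlation}

Fix $s>0$. Pairs of original terms contribute $(M/N)R_M^y(sM/N)$ to
$R_N^x(s)$. This tends to $2s$, because $M/N\to1$, $y$ has PPC, and $R_M^y$
is monotone.

For the remaining pairs we may assume $H,M\ge1$, and we use a standard cell
count (compare \cite{Weiss}). For $r\in\Z/N\Z$, let $v_r$ and $w_r$ be the
numbers of original and inserted terms in the arc $[r/N,(r+1)/N)$. Two
terms in the same arc differ by less than $1/N$, so
\[
\sum_rv_r^2\le M\bigl(1+R_M^y(1)\bigr)\ll N,
\qquad
\sum_rw_r^2\le H\bigl(1+R_H^y(2)\bigr)\ll H.
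\]
By the Cauchy--Schwarz inequality, the number of ordered pairs at distance
at most $s/N$ that involve an inserted term is at most
\[
2\sum_{|b|\le s+1}\ \sum_rw_r(v_{r+b}+w_{r+b})\ll_s\sqrt{HN}+H=o(N).
\]
Hence $R_N^x(s)\to2s$, and Theorem~\ref{thm:rates} is proved.\qed

\section{The discrepancy constant}\label{sec:constant}

We have not tried to optimize \eqref{eq:main}. In \eqref{eq:disc}, the
number $K=K_T$ satisfies $K^K\le T\le2N$, so $K=o(\log N)$. The same proof
therefore gives
\[
\limsup_{N\to\infty}\frac{ND_N^*(y)}{\log N}\le\frac1{2\log2}.
\]
This constant comes entirely from the order within the blocks, which plays
no part in Proposition~\ref{prop:ppc}. Any better ordering of the blocks
would thus lower it while keeping PPC. Tan, Zhang and Zhou
\cite[Section~6]{TZZ} ask whether the infimum of this upper limit over PPC
sequences equals its infimum over all sequences. We do not settle that
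question.

\end{document}
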